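\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{leftmargin=*,label=(\roman*)}

\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ud}{\overline{d}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The range of sequence entropy]{The Range of Sequence Entropy of Zero Entropy Systems}
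\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of values taken by sequence entropy on zero entropy systems along an arbitrary increasing sequence $A$. This set is $\{0\}$, $\{0,+\infty\}$ or $[0,+\infty]$. We prove that it differs from $\{0\}$ exactly when $A$ has a subsequence of positive relative upper density and zero upper Banach density. Flexibility can fail even then: along the integers with at most one third of their binary digits equal to $1$, every system has sequence entropy $0$ or $+\infty$. We realise all values by weakly mixing systems under a Hausdorff measure condition on $A$, and show that no Borel condition on $A$ characterises flexibility. Finally, we compute the supremum of sequence entropy over rank one systems for every $A$.
\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov--Sinai entropy $h(T)$ cannot tell two deterministic systems apart. To get around this, Kushnirenko \cite{Ku} proposed to observe a system only at the times of a sequence $A=\{t_1<t_2<\cdots\}$, and to measure the information gained per observation. The result is the sequence entropy $h^A(T)$; see \cite{KKW} for a survey. Writing $A_N=\{t_1,\dots,t_N\}$, Krug and Newton \cite{KN} proved that
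\[h^A(T)=K(A)\,h(T),\qquad K(A)=\lim_{r\to\infty}\varlimsup_{N\to\infty}\frac{|A_N+[0,r)|}{N},\]
unless $K(A)=+\infty$ and $h(T)=0$. The excluded case is the only one in which the invariant is new. It remains excluded in the extensions of the formula, including the recent one of Carrasco-Vargas \cite{CV}.

The basic object in this case is the range
\[\cE(A)=\{h^A(T): h(T)=0\}\subseteq[0,+\infty].\]
Katok's flexibility program \cite{BKR} leads one to expect that an invariant takes every value not ruled out by an evident obstruction. In this spirit Takeda posed the following problem \cite[Question 1.1]{Ta}.

\begin{qn}\label{qn:main}
Which sequences $A$ satisfy $\cE(A)=[0,+\infty]$?
\end{qn}

The earlier general results concern sequences that \emph{dilate}, in the sense that $t_{n+1}-t_n\to\infty$. For these, Veprev \cite{Ve} found zero entropy systems with $h^A(T)>0$, and it follows from work of Ryzhikov \cite{Ry} that $h^A(T)=+\infty$ generically. Takeda \cite{Ta} constructed rank one systems with $h^A(T)=+\infty$ whenever a subsequence of positive lower density dilates, and for $t_n=\lfloor n^\alpha\rfloor$ realised large finite values up to a bounded factor. He also asked whether $K(A)=+\infty$ forces such a dilating subsequence, and whether positive sequence entropy is possible without one \cite[Question 1.6]{Ta}.

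We treat arbitrary sequences. For $B\subseteq A$ put
\[\ud_A(B)=\varlimsup_{N\to\infty}\frac{|B\cap A_N|}{N},\qquad \psi_B(\ell)=\max_{x\in\ZZ}|B\cap[x,x+\ell)|,\]
and let $d^*(B)=\lim_{\ell}\psi_B(\ell)/\ell$ be the upper Banach density of $B$. Our first theorem identifies the sequences that detect some zero entropy system.

\begin{thm}\label{thm:criterion}
For any sequence $A$ the following are equivalent:
\begin{enumerate}
\item some zero entropy system has $h^A(T)>0$;
\item there is $B\subseteq A$ with $\ud_A(B)>0$ and $d^*(B)=0$;
\item some weakly mixing zero entropy system has $h^A(T)=+\infty$.
\end{enumerate}
\end{thm}

Condition (ii) lies strictly between the two conditions in \cite[Question 1.6]{Ta}. Example~\ref{ex:K} has $K(A)=+\infty$ and $\cE(A)=\{0\}$. On the other hand, the \emph{Cantor integers}, whose ternary digits are all $0$ or $2$, satisfy (ii) and have no dilating subsequence of positive relative density.

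\begin{cor}\label{cor:tri}
For any sequence $A$, the set $\cE(A)$ is one of $\{0\}$, $\{0,+\infty\}$ and $[0,+\infty]$.
\end{cor}

The flexibility principle suggests that the middle case should not occur. It does, for an explicit sequence of polynomial growth.

\begin{thm}\label{thm:gap}
Let $A_*$ be the sequence of positive integers in whose binary expansion at most one third of the digits equal $1$. Then $h^{A_*}(T)\in\{0,+\infty\}$ for every measure-preserving system. Both values are attained by weakly mixing zero entropy systems.
\end{thm}

To obtain finite positive values we generalise the constant $K(A)$. A \emph{gauge} is a non-decreasing unbounded function $\vphi:\NN\to(0,\infty)$ with $\vphi(\ell)=o(\ell)$ and $\vphi(2\ell)\le\kappa\vphi(\ell)$ for some constant $\kappa$. For finite $F\subset\ZZ$, let $\cH^\vphi_\ell(F)$ be the minimum of $\sum_i\vphi(|I_i|)$ over all covers of $F$ by intervals $I_i$ of length at least $\ell$, and set
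\[K_\vphi(A)=\lim_{\ell\to\infty}\varlimsup_{N\to\infty}\frac{\cH^\vphi_\ell(A_N)}{N}.\]
This is a large-scale Hausdorff measure of $A$ per term. The same formula with $\vphi(\ell)=\ell$ gives $K(A)$. We call $A$ \emph{subexponential} if $\log t_n=o(n)$.

\begin{thm}\label{thm:flex}
Let $A$ be subexponential, and suppose that $0<K_\vphi(A)<+\infty$ for some gauge $\vphi$. Then every $c\in[0,+\infty]$ equals $h^A(T)$ for some weakly mixing zero entropy system.
\end{thm}

\begin{cor}\label{cor:flex}
The conclusion of Theorem~\ref{thm:flex} holds for:
\begin{enumerate}
\item every subexponential $A$ of density zero with $\psi_A(\ell)=O(|A\cap[0,\ell)|)$, such as the Cantor integers, the primes, and $\lfloor n^\alpha\rfloor$ with $\alpha>1$;
\item the sequence of zeros of almost every path of the simple random walk on $\ZZ$.
\end{enumerate}
\end{cor}

One might hope to answer Question~\ref{qn:main} by a single quantity which, like $K(A)$, is computed from $A$ by countably many limits, suprema and infima. This is impossible. We regard sequences as points of $\{0,1\}^{\ZZ_{\ge0}}$.

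\begin{thm}\label{thm:borel}
None of the three classes in Corollary~\ref{cor:tri} is Borel. More precisely, even among sequences of polynomial growth, no Borel set separates those with $\cE(A)=[0,+\infty]$ from those with $\cE(A)=\{0\}$, and none separates them from those with $\cE(A)=\{0,+\infty\}$.
\end{thm}

In particular, the quantifier over subsets in Theorem~\ref{thm:criterion} cannot be eliminated.

Finally we return to rank one systems, the setting of \cite{Ta}. Here Banach density is replaced by
\[\lambda(B)=\varliminf_{\ell\to\infty}\frac{\psi_B(\ell)}{\log\ell},\]
and the criterion becomes an exact formula. For $c>0$ we read $c/0=+\infty$ and $c/\infty=0$.

\begin{thm}\label{thm:rank1}
For any sequence $A$,
\[\sup_{T\text{ of rank one}}h^A(T)=\sup\left\{\frac{\ud_A(B)}{\lambda(B)}:B\subseteq A,\ \ud_A(B)>0\right\}.\]
If some $B\subseteq A$ has $\ud_A(B)>0$ and $\lambda(B)=0$, then $h^A(T)=+\infty$ for some rank one system.
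\end{thm}

This contains \cite[Theorem 1.2 and Corollary 1.5]{Ta}. It also shows that every rank one system has zero sequence entropy along the Cantor integers, so Theorem~\ref{thm:flex} requires other systems. Along the finite sums of distinct numbers $2^{2^i}$, the supremum is exactly $\log2$ (Example~\ref{ex:rank1}).

\begin{rem}
Several ideas come from elsewhere. Sets of zero Banach density are known to be the interpolation sets for systems of zero topological entropy \cite{Pa,KLMPR}. Theorem~\ref{thm:criterion} is a measure-theoretic relative, in which the patterns along $B$ must be seen by typical points. Our main construction is a hierarchical labelling, as are the adic examples used in \cite{Ve}. Its analysis rests on the principle from network coding that random linear maps nearly attain the min-cut bound \cite{Ho+}. The mechanism of Theorem~\ref{thm:gap} is modelled on squashable transformations in infinite ergodic theory \cite{Aa}; compare also the sets that are null or non-$\sigma$-finite for every translation invariant measure \cite{EK}. Theorem~\ref{thm:rank1} uses Ornstein's random spacers \cite{Or}, as does \cite{Ta}.
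\end{rem}

\subsection*{Structure of the paper:} Section~\ref{sec:prelim} collects definitions, and Section~\ref{sec:linear} contains the main construction. We apply it in Section~\ref{sec:blowup} to Theorem~\ref{thm:criterion} and in Section~\ref{sec:flex} to Theorem~\ref{thm:flex}. Sections~\ref{sec:gap}, \ref{sec:borel} and \ref{sec:rank1} prove Theorems~\ref{thm:gap}, \ref{thm:borel} and \ref{thm:rank1} respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sequence entropy}

A \emph{system} is an invertible measure-preserving transformation $T$ of a standard probability space $(X,\mu)$, not assumed ergodic. A \emph{sequence} is a strictly increasing sequence of non-negative integers, identified with its range. A \emph{run} is a set of consecutive terms of a sequence. All intervals are intervals of integers.

For a finite partition $\xi$ and a finite set $F\subset\ZZ$ write $\xi^F=\bigvee_{t\in F}T^{-t}\xi$. The function $F\mapsto H(\xi^F)$ is monotone, subadditive and translation invariant, and $(\xi^E)^F=\xi^{E+F}$. By definition,
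\[h^A(T,\xi)=\varlimsup_{N\to\infty}\frac1NH(\xi^{A_N}),\qquad h^A(T)=\sup_\xi h^A(T,\xi).\]
Since $h^A(T,\eta)\le h^A(T,\xi)+H(\eta|\xi)$, we have $h^A(T)=\sup_rh^A(T,\xi_r)$ whenever the $\xi_r$ increase to the point partition \cite{Ku}.

\subsection{Towers and blocks}\label{ssec:blocks}

A rank one system is built from towers $S_n=\bigsqcup_{0\le k<h_n}T^kF_n$ with $h_n\to\infty$ and $\mu(S_n)\to1$. The tower $S_{n+1}$ is obtained by cutting $S_n$ into columns of equal width and stacking them, with spacer levels allowed below, between and above the columns. The partitions $\xi_n$, consisting of the levels of $S_n$ and the set $S_n^c$, increase to the point partition. See \cite{Fe} for equivalent definitions.

An \emph{$n$-block} of a point $x$, or block of \emph{order} $n$, is an interval $[u,u+h_n)$ with $T^ux\in F_n$. Distinct $n$-blocks are disjoint, and each lies in an $(n+1)$-block. For almost every $x$, every finite set lies in some block. An interval of length at most $h_n$ meets at most two $n$-blocks, and each of them has fewer than $2h_n$ possible positions. Hence
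\begin{equation}\label{eq:names}
\xi_n^{[0,h_n)}\text{ has at most }(2h_n)^2\text{ atoms.}
\end{equation}

We write $(Y,\nu,T_0)$ for Chacon's system. It has $h_0=1$, three columns at each step, and one spacer above the middle column, so that $h_{j+1}=3h_j+1$. It is weakly mixing (see \cite{Fe}). By \eqref{eq:names}, $h^A(T_0)=0$ for every subexponential $A$.

\subsection{Covers by intervals}

The quantity $\cH^\vphi_\ell(F)$ is non-decreasing in $\ell$, and is monotone and subadditive in $F$. We bound it from below by the usual mass distribution principle.

\begin{prop}\label{prop:mass}
If $B\subseteq A$ and $\psi_B(\ell)\le C\vphi(\ell)$ for all large $\ell$, then $K_\vphi(A)\ge\ud_A(B)/C$.
\end{prop}

\begin{proof}
If sufficiently long intervals $I_i$ cover $A_N$, then $|B\cap A_N|\le\sum_i\psi_B(|I_i|)\le C\sum_i\vphi(|I_i|)$.
\end{proof}

\section{Random linear extensions}\label{sec:linear}

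\subsection{Context and outline of proof}

In this section towers and blocks are those of Chacon's system. We attach to each $j$-block a label of $b_j$ bits, which determines the labels of its three $(j-1)$-blocks through fixed linear maps. The information read at a set of times $F$ is then at most the total size of the labels of any family of blocks covering $F$. We show that for random linear maps the best such bound is nearly attained.

Let $b=(b_j)_{j\ge0}$ be a non-decreasing unbounded sequence of positive numbers, and call $b_j$ the \emph{cost} of a $j$-block. For $y\in Y$ and finite $F\subset\ZZ$, let $c_r(F,y)$ be the least total cost of a family of blocks of order at least $r$ that covers every $r$-block meeting $F$. This is non-decreasing in $r$ and at most $b_r|F|$. Put
\[\Gamma_r^b(A)=\varlimsup_{N\to\infty}\frac1N\int c_r(A_N,y)\,d\nu(y),\qquad\Gamma^b(A)=\lim_{r\to\infty}\Gamma_r^b(A).\]
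Only the costs $b_j$ with $j\ge r$ enter $\Gamma^b_r$, so
\begin{equation}\label{eq:scale}
\Gamma^{b'}(A)=\theta\,\Gamma^b(A)\quad\text{whenever }b'_j/b_j\to\theta\in(0,\infty).
\end{equation}

Suppose now that the $b_j$ are integers, and let $V_j=\FF_2^{b_j}$. For $j\ge0$ and $e\in\{1,2,3\}$, choose a surjective linear map $L_{j,e}:V_{j+1}\to V_j$ uniformly at random, all choices being independent. In this section $\PP$ and $\EE$ refer to these choices.

For $y\in S_j$, let $e_j(y)$ be the index of the column of $S_j$ containing $y$. Let $G_y$ be the compact group of sequences $v=(v_j)$, indexed by the $j$ with $y\in S_j$, such that
\[v_j\in V_j,\qquad v_j=L_{j,e_j(y)}v_{j+1}.\]
Under Haar measure each $v_j$ is uniform on $V_j$. Let $X=\{(y,v):v\in G_y\}$, and let $\mu$ be the integral of the Haar measures over $\nu$. For almost every $y$ we have $e_j(T_0y)=e_j(y)$ for all large $j$. There is then a unique isomorphism $v\mapsto v'$ from $G_y$ to $G_{T_0y}$ with $v'_j=v_j$ for all large $j$. The map $T(y,v)=(T_0y,v')$ is invertible and preserves $\mu$.

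The coordinate $v_j$ of $T^t(y,v)$ is constant as $t$ ranges over a $j$-block $I$. We call it the \emph{label} $v_I$. Given $y$, it is uniform on $V_j$. If $I$ is the $e$-th $j$-block of the $(j+1)$-block $I'$, then $v_I=L_{j,e}v_{I'}$.

Let $\eta_r$ be the finite partition of $X$ that records whether $y\in S_r$ and, if so, the level of $y$ and the value of $v_r$. These partitions increase to the point partition. Given $y$, the labels of the $r$-blocks meeting $F$ are jointly uniform on a linear space, whose dimension we denote by $\rk_r(F,y)$. Thus
\begin{equation}\label{eq:rank}
H(\eta_r^F\mid y)=\log2\int\rk_r(F,y)\,d\nu(y).
\end{equation}
The label of a block determines the labels of its sub-blocks, so
\begin{equation}\label{eq:cut}
\rk_r(F,y)\le c_r(F,y).
\end{equation}

\subsection{Statements and proofs}

\begin{prop}\label{prop:mincut}
Let $0<\veps<1/3$. If $r$ is large enough in terms of $\veps$ and $b$, then for every finite $F$ and almost every $y$,
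\[\EE\rk_r(F,y)\ge(1-3\veps)\,c_r(F,y).\]
\end{prop}

\begin{proof}
Put $b'_j=\lfloor(1-\veps)b_j\rfloor$. Take $r$ so large that $b'_j\ge(1-2\veps)b_j$ for $j\ge r$ and
\begin{equation}\label{eq:sum}
\sum_{n\ge1}2^{-\veps\max(n,b_r)}\le\veps.
\end{equation}
A \emph{coordinate} is a pair $(I,i)$, where $I$ is an $r$-block meeting $F$ and $1\le i\le b_r$. It stands for the $i$-th bit of $v_I$, and we say that it lies in every block containing $I$. Choose a set $\cS$ of coordinates that is maximal under the condition that each $j$-block, $j\ge r$, contains at most $b'_j$ members of $\cS$. Call a block \emph{full} if equality holds.

Every $r$-block meeting $F$ has a coordinate outside $\cS$, as $b'_r<b_r$. By maximality it lies in a full block. Full blocks have bounded order because $b'_j\to\infty$, and the maximal ones are disjoint. Therefore
\begin{equation}\label{eq:flow}
|\cS|\ge(1-2\veps)\,c_r(F,y).
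\end{equation}

Fix $\chi\in\cS$. For $j\ge r$, let $I_j$ be the $j$-block containing $\chi$, and let $n_j$ be the number of members of $\cS$ in $I_j$. These members are linear functions of $v_{I_j}$, that is, elements of $V_j^*$. Say that $\chi$ is \emph{free at order $j$} if it is not in the span of the other $n_j-1$. This event depends only on the maps $L_{i,e}$ with $i<j$, and it always holds for $j=r$.

Fix those maps, and suppose that $\chi$ is free at order $j$. Let $U\subset V_j^*$ be the span of the other members. Let $Q:V_j^*\to V_{j+1}^*$ be the adjoint of the map $L_{j,e}$ that sends $v_{I_{j+1}}$ to $v_{I_j}$; it is a uniformly random injection. If $n_{j+1}=n_j$, then $\chi$ remains free by injectivity. Otherwise, condition on $Q|_U$ and on the two maps $L_{j,e'}$ with $e'\ne e$. This determines the span of the other members in $V_{j+1}^*$, which has at most $2^{n_{j+1}-1}$ elements. The vector $Q\chi$ is then uniform on $V_{j+1}^*\setminus QU$, which has at least $2^{b_{j+1}-1}$ elements. So $\chi$ ceases to be free with probability at most
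\[2^{n_{j+1}-b_{j+1}}\le2^{-\veps b_{j+1}}\le2^{-\veps\max(n_{j+1},b_r)}.\]

The numbers $n_{j+1}$ with $n_{j+1}>n_j$ are distinct. By \eqref{eq:sum}, $\chi$ is therefore free at all orders with probability at least $1-\veps$. Some block contains $F$, so the members of $\cS$ that are free at all orders are linearly independent. Hence $\EE\rk_r(F,y)\ge(1-\veps)|\cS|$, and \eqref{eq:flow} completes the proof.
\end{proof}

\begin{prop}\label{prop:main}
Suppose that $b_j/h_j\to0$, and let $A$ be any sequence. Almost surely $T$ is weakly mixing, has zero entropy, and satisfies $h^A(T)\ge\Gamma^b(A)\log2$, with equality if $A$ is subexponential.
\end{prop}

\begin{proof}
\emph{Zero entropy.} As in \eqref{eq:names}, for $j\ge r$ the partition $\eta_r^{[0,h_j)}$ has at most $(2h_j)^24^{b_j}=e^{o(h_j)}$ atoms. Thus $h(T)=0$.

\smallskip
\emph{Weak mixing.} The orthogonal complement of $L^2(Y)$ in $L^2(X)$ is spanned by the countably many functions $f=1_\Lambda(y)(-1)^{\chi(v_r)}$, where $\Lambda$ is a level of $S_r$ and $0\ne\chi\in V_r^*$. Let $t>0$, and suppose that $y$ and $T_0^ty$ both lie in $\Lambda$. Then $0$ and $t$ lie in different $r$-blocks $I$ and $I'$. Let $J$ be the smallest block containing both, and let $j$ be its order, so that $h_j>t$.

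The blocks $I$ and $I'$ lie in different $(j-1)$-blocks of $J$. As functions of $v_J$, the bits $\chi(v_I)$ and $\chi(v_{I'})$ are therefore independent uniformly random non-zero elements of $V_j^*$. The integral of $f\cdot f\circ T^t$ over $G_y$ vanishes unless they coincide, which has probability $1/(2^{b_j}-1)$. It follows that $\EE|\langle f\circ T^t,f\rangle|\to0$ as $t\to\infty$.

By Wiener's lemma, the averages $\frac1n\sum_{t<n}|\langle f\circ T^t,f\rangle|^2$ converge to the sum of the squared atoms of the spectral measure of $f$. This limit has expectation zero. So almost surely every such $f$ is orthogonal to all eigenfunctions. The eigenfunctions then lie in $L^2(Y)$ and are constant.

\smallskip
\emph{Lower bound.} Define the random variables
\[\rho_r=\varlimsup_{N\to\infty}\frac1N\int\rk_r(A_N,y)\,d\nu(y).\]
By \eqref{eq:cut} we have $\rho_r\le\Gamma_r^b(A)$. The terms of the upper limit are bounded by $b_r$, so Fatou's lemma and Proposition~\ref{prop:mincut} give $\EE\rho_r\ge(1-o(1))\Gamma_r^b(A)$ as $r\to\infty$. If $\Gamma^b(A)>0$, this means that $\rho_r/\Gamma_r^b(A)\to1$ in $L^1$, and hence almost surely along a subsequence. In all cases $\sup_r\rho_r=\Gamma^b(A)$ almost surely. By \eqref{eq:rank}, $h^A(T,\eta_r)\ge\rho_r\log2$.

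\smallskip
\emph{Upper bound.} Let $A$ be subexponential. Given $r$ and $N$, take the least $j\ge r$ with $h_j\ge Nt_N$, so that $\log h_j=o(N)$. Condition on the atom of $\xi_j$ containing $y$. On each of the lowest $h_j-t_N$ levels of $S_j$, the interval $[0,t_N]$ has a known position inside one $j$-block. The distribution of $\eta_r^{A_N}$ given $y$ is thus constant on that level. The rest of $Y$ has measure at most $\nu(S_j^c)+1/N=o(1)$. Hence
\[H(\eta_r^{A_N})\le\log(h_j+1)+\log2\int\rk_r(A_N,y)\,d\nu(y)+o(1)\,N\log|\eta_r|,\]
and $h^A(T,\eta_r)\le\rho_r\log2$.
\end{proof}

It remains to compare covers by blocks with covers by intervals.

\begin{prop}\label{prop:compare}
If $\vphi$ is a gauge and $b_j=\vphi(h_j)$, then
\[K_\vphi(A)\le\Gamma^b(A)\le2\kappa^2K_\vphi(A).\]
\end{prop}

\begin{proof}
Let $I$ be an interval with $|I|\ge h_r$, and take the least $j$ with $h_j\ge|I|$. Then $j\ge r$ and $h_j\le4|I|$. The at most two $j$-blocks meeting $I$ cover all $r$-blocks meeting $I$, at a cost of at most $2\kappa^2\vphi(|I|)$. Thus $c_r(F,y)\le2\kappa^2\cH^\vphi_{h_r}(F)$, which gives the second inequality.

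The number of points of $F$ lying in no $r$-block has mean $\nu(S_r^c)|F|$. Covering each of them by an interval of length $\ell\le h_r$, we get
\[\cH_\ell^\vphi(F)\le\int c_r(F,y)\,d\nu(y)+\vphi(\ell)\,\nu(S_r^c)\,|F|.\]
Take $F=A_N$, divide by $N$, and let $N$, $r$ and $\ell$ tend to infinity in that order.
\end{proof}

\section{Blow-up and vanishing of sequence entropy}\label{sec:blowup}

The set $B$ in Theorem~\ref{thm:criterion} consists of the times at which new information arrives. For a related passage to subsequences, see the entropy generating sequences of \cite{DHP}.

\begin{prop}\label{prop:extract}
For any system, any sequence $A$ and any finite partition $\xi$ with $H(\xi)>0$, there is $B\subseteq A$ such that
\[\ud_A(B)=\frac{h^A(T,\xi)}{H(\xi)},\qquad\psi_B(\ell)\le\frac{H(\xi^{[0,\ell)})}{H(\xi)}+1\quad\text{for all }\ell.\]
\end{prop}

\begin{proof}
Put $w_0=0$ and $w_k=H(\xi^{A_k})/H(\xi)$, so that $0\le w_k-w_{k-1}\le1$. Let $B=\{t_k:\lfloor w_k\rfloor>\lfloor w_{k-1}\rfloor\}$. Then $|B\cap A_N|=\lfloor w_N\rfloor$, which gives the first claim. If $t_i,\dots,t_k$ are the terms of $A$ in an interval $I$, then
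\[|B\cap I|-1\le w_k-w_{i-1}=\frac{H(\xi^{A\cap I}\mid\xi^{A_{i-1}})}{H(\xi)}\le\frac{H(\xi^I)}{H(\xi)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Clearly (iii) implies (i). If $h(T)=0$ then $H(\xi^{[0,\ell)})=o(\ell)$, so (i) implies (ii) by Proposition~\ref{prop:extract}.

Assume (ii), and set $\vphi(\ell)=\sqrt{\ell\,\psi_B(\ell)}$. The function $\psi_B$ is non-decreasing, subadditive and $o(\ell)$. Hence $\vphi$ is a gauge and $\psi_B=o(\vphi)$. Proposition~\ref{prop:mass} gives $K_\vphi(A)=+\infty$. For $b_j=\lceil\vphi(h_j)\rceil$, Proposition~\ref{prop:compare} and \eqref{eq:scale} give $\Gamma^b(A)=+\infty$. Now (iii) follows from Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tri}]
The identity shows that $0\in\cE(A)$. If $\cE(A)\ne\{0\}$, then $+\infty\in\cE(A)$ by Theorem~\ref{thm:criterion}. Suppose that $h(T)=0$ and $h^A(T)=c\in(0,+\infty)$. Computing with product partitions, the $k$-fold Cartesian power of $T$ has sequence entropy $kc$. Give this power total mass $p\in(0,1]$ and add a fixed point of mass $1-p$. The resulting system has zero entropy and sequence entropy $pkc$, which can be any positive number.
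\end{proof}

\begin{ex}\label{ex:K}
Let $t_1=0$. For $n^2\le k<(n+1)^2$, let $t_{k+1}-t_k$ be the largest power of $2$ dividing $n$. The indices $k$ with gap $2^i$ have density $2^{-i-1}$, so $K(A)\ge\sum_i2^i\,2^{-i-1}=+\infty$.

Let $B\subseteq A$ have $d^*(B)=0$, and fix $m$. If the gaps in the $n$-th run are at most $2^m$, then $B$ contains at most $\psi_B(2^m(2n+1))=o(n)$ of its $2n+1$ terms. Hence $\ud_A(B)\le2^{-m-1}$ for all $m$, and $\cE(A)=\{0\}$. A dilating sequence has zero Banach density, so $A$ has no dilating subsequence of positive relative upper density.
\end{ex}

\section{Flexibility of sequence entropy}\label{sec:flex}

Proposition~\ref{prop:compare} loses a constant factor, but the scaling relation \eqref{eq:scale} is exact. This is what allows us to prescribe the value of $h^A(T)$.

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
By Proposition~\ref{prop:compare}, the costs $b_j=\vphi(h_j)$ give $\Gamma:=\Gamma^b(A)\in(0,+\infty)$. For $0<c<+\infty$, put
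\[b'_j=\left\lceil\frac{c\,\vphi(h_j)}{\Gamma\log2}\right\rceil.\]
Since $\vphi$ is unbounded, \eqref{eq:scale} gives $\Gamma^{b'}(A)\log2=c$, and Proposition~\ref{prop:main} provides the required system. The value $+\infty$ now comes from Theorem~\ref{thm:criterion}, and the value $0$ from Chacon's system.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flex}]
(i) The function $\vphi=\psi_A$ is a gauge, and $K_\vphi(A)\ge1$ by Proposition~\ref{prop:mass}. Covering $A_N$ by the single interval $[0,t_N]$ costs $\psi_A(t_N+1)=O(N)$, so $K_\vphi(A)<+\infty$. The hypothesis is elementary for the Cantor integers and for $\lfloor n^\alpha\rfloor$. For the primes it follows from the Brun--Titchmarsh and Chebyshev inequalities.

(ii) The gaps of $A$ are independent and identically distributed. Their logarithm is integrable, so $A$ is almost surely subexponential. By the law of the iterated logarithm for the number of zeros \cite{CH,Ke}, there is a constant $a>0$ such that the gauge $\vphi(\ell)=a\sqrt{\ell\log\log(\ell+16)}$ satisfies
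\[\varlimsup_{\ell\to\infty}\frac{n_k(\ell)}{\vphi(\ell)}=2\quad\text{almost surely},\qquad n_k(\ell):=|A\cap[t_k,t_k+\ell)|.\]
The random functions $n_k$ form a stationary ergodic sequence in $k$. For large $C$, the ergodic theorem shows that
\[B=\{t_k:n_k(\ell)\le C\vphi(\ell)\text{ for all }\ell\}\]
has positive density in $A$. Also $\psi_B\le C\vphi$, as one sees by considering the first point of $B$ in an interval. Hence $K_\vphi(A)>0$.

Now fix $\ell$ and $\veps>0$. Call $k$ \emph{good} if $n_k(m)\ge\vphi(m)$ for some $m\in[\ell,M]$. For $M$ large, the good indices have density at least $1-\veps$. Cover $A_N$ from left to right as follows. At the first uncovered term $t_k$, use such an interval $[t_k,t_k+m)$ if $k$ is good, and use $[t_k,t_k+\ell)$ otherwise. These intervals are disjoint, so
\[\cH^\vphi_\ell(A_N)\le N+M+(\veps+o(1))N\vphi(\ell).\]
Letting $N\to\infty$, then $\veps\to0$, then $\ell\to\infty$ gives $K_\vphi(A)\le1$.
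\end{proof}

\section{Failure of flexibility}\label{sec:gap}

\subsection{Preliminaries}

Let $s(t)$ be the number of ones in the binary expansion of $t$, and let
\[D(n,k)=\{0\le t<2^n:s(t)\le k\}.\]

\begin{prop}\label{prop:count}
Fix integers $r,a\ge0$. If $n\to\infty$ and $k/n\to1/3$, then
\[\frac{|D(n-r,k-a)|}{|D(n,k)|}\to\left(\frac23\right)^r2^{-a}.\]
In particular, the first $r$ digits of a uniform element of $D(n,k)$, written with $n$ digits, converge in law to independent digits equal to $1$ with probability $1/3$. The same holds for the last $r$ digits.
\end{prop}

\begin{proof}
The ratio $\binom n{k-i}/\binom nk$ tends to $2^{-i}$, and for large $n$ it is at most $(2/3)^i$ for all $i\ge0$. Thus $|D(n,k)|\sim2\binom nk$. The limit now follows from $\binom{n-1}k/\binom nk\to2/3$ and $\binom n{k-1}/\binom nk\to1/2$. Prescribing $r$ digits, of which $a$ are ones, leaves $|D(n-r,k-a)|$ elements.
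\end{proof}

Put $D_n=D(3n,n)$ and $D'_n=D(3n,n+1)$. Then $|D'_n|/|D_n|\to2$ and $|D_{n+1}|/|D_n|\to27/4$. From the definition of $A_*$,
\begin{equation}\label{eq:sandwich}
2^{3n-1}+D_{n-1}\subseteq A_*\cap[0,8^n)\subseteq D_n.
\end{equation}
Consequently, as $x\to\infty$,
\begin{equation}\label{eq:growth}
|A_*\cap[0,2x]|=O(|A_*\cap[0,x]|),\qquad|A_*\cap[0,x]|=x^{\beta+o(1)},
\end{equation}
where $\beta=\log(27/4)/\log8=0.918\ldots$

\subsection{Outline and proof}

The set $D'_n$ is twice as large as $D_n$, yet almost all of it lies within bounded distance of $D_n$. After refining the partition, it therefore carries at most half as much information per point. On the other hand, $D_n$ can be almost tiled by translates of sets $D'_m$ with $m$ large, so it carries no more information per point than they do. Only $0$ and $+\infty$ are compatible with both facts.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
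Fix a system and define
\[g(\xi)=\varlimsup_{n\to\infty}\frac{H(\xi^{D_n})}{|D_n|},\qquad g'(\xi)=\varlimsup_{n\to\infty}\frac{H(\xi^{D'_n})}{|D'_n|}.\]
Let $g$ and $g'$ be their suprema over all finite partitions. If the $N$-th term of $A_*$ lies in $[8^{n-1},8^n)$, then by \eqref{eq:sandwich} the first $N$ terms lie in $D_n$ and $N\ge|D_{n-2}|$. Together with the first inclusion in \eqref{eq:sandwich}, this gives
\[\tfrac4{27}\,g\le h^{A_*}(T)\le\left(\tfrac{27}4\right)^2g.\]
The first assertion will follow once we show that $g\le g'\le g/2$.

\smallskip
\emph{Step 1: $g'\le g/2$.} Suppose that $t\in D'_n$ has a $1$ among its last $r$ digits. Erasing that $1$ shows that $t\in D_n+[0,2^r)$. By Proposition~\ref{prop:count}, the proportion of the other elements of $D'_n$ tends to $(2/3)^r$. Hence
\[g'(\xi)\le\tfrac12\,g(\xi^{[0,2^r)})+(2/3)^rH(\xi)\le\tfrac12\,g+(2/3)^rH(\xi).\]
Now let $r\to\infty$.

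\smallskip
\emph{Step 2: $g\le g'$.} The \emph{score} of a binary word is its number of zeros minus twice its number of ones. Consider the words of length at most $r$ that have score $3$ and have no proper prefix of score $3$. Such a word with $a$ ones has length $3a+3$. The elements of $D_n$ whose $3n$-digit expansion begins with it form a translate of
\[D(3n-3a-3,\,n-a)=D'_{n-a-1}.\]
These translates are disjoint. By Proposition~\ref{prop:count}, the proportion of $D_n$ that they miss tends to the probability $p_r$ that a random walk from $0$ avoids $3$ for $r$ steps, where the steps are $+1$ with probability $2/3$ and $-2$ with probability $1/3$. By subadditivity and translation invariance,
\[g(\xi)\le g'(\xi)+p_rH(\xi).\]
The walk has mean zero, so it is almost surely unbounded above. Its upward steps have length one, so it visits $3$. Thus $p_r\to0$.

\smallskip
\emph{Step 3: both values occur.} By \eqref{eq:growth}, $A_*$ has polynomial growth, so Chacon's system gives the value $0$. For $+\infty$ we verify Theorem~\ref{thm:criterion}(ii). Choose $j_0$ with $\sum_{j\ge j_0}e^{-2j/225}\le1/2$, and let
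\[B=\{t\in A_*:s(t\bmod2^j)\le2j/5\text{ for all }j\ge j_0\}.\]
For $j\ge j_0$ we have $\psi_B(2^j)\le|D(j,\lfloor2j/5\rfloor)|=o(2^j)$, so $d^*(B)=0$.

Let $n\ge5$, and let $t=2^{3n+2}+u\in A_*$ with $u$ uniform in $D_n$. For $j>3n$ the condition defining $B$ holds because $s(t)\le n+1$. For $j\le3n$, conditionally on $s(u)$, the variable $s(t\bmod2^j)$ is hypergeometric with mean at most $j/3$. By Hoeffding's inequality for sampling without replacement \cite{Hoe}, it exceeds its mean by $j/15$ with probability at most $e^{-2j/225}$. So $t\in B$ with probability at least $1/2$, and \eqref{eq:sandwich} gives $\ud_{A_*}(B)\ge2/27$.
\end{proof}

\begin{rem}
Steps 1 and 2 use only the formal properties of $H(\xi^F)$ listed in Section~\ref{sec:prelim}, which also hold for the entropy of open covers. So the topological sequence entropy along $A_*$ of any homeomorphism of a compact space is also $0$ or $+\infty$.
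\end{rem}

\section{Absence of a Borel criterion}\label{sec:borel}

A \emph{tree} is a set of finite words over $\NN$ that is closed under taking prefixes. It is \emph{ill-founded} if it has an infinite branch, and \emph{well-founded} otherwise. In the space of trees with the product topology, the ill-founded trees form a complete analytic set, which is not Borel \cite[Theorem 27.1]{Kec}. Theorem~\ref{thm:borel} is therefore a consequence of the next proposition, since a separating Borel set would pull back to the set of ill-founded trees.

\begin{prop}
There are continuous maps $\tau\mapsto A_\tau$ and $\tau\mapsto A'_\tau$ from trees to sequences of polynomial growth such that:
\begin{enumerate}
\item if $\tau$ is well-founded, then $\cE(A_\tau)=\{0\}$ and $\cE(A'_\tau)=\{0,+\infty\}$;
\item if $\tau$ is ill-founded, then $\cE(A_\tau)=\cE(A'_\tau)=[0,+\infty]$, and all values are attained by weakly mixing systems.
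\end{enumerate}
\end{prop}

\begin{proof}
\emph{Construction.} List all finite words as $\sigma_1,\sigma_2,\dots$, each after its proper prefixes. If $\sigma_n\in\tau$, let $E_n\subseteq[1,n]$ be the set of $i$ such that $\sigma_i$ is a prefix of $\sigma_n$, including $i=n$. Otherwise let $E_n=\emptyset$. Every $E=E_n$ satisfies
\begin{equation}\label{eq:branch}
E\cap[1,i]=E_i\quad\text{for all }i\in E,
\end{equation}
and so does every pointwise limit of such sets. The tree is ill-founded if and only if some infinite $E\subseteq\NN$ satisfies \eqref{eq:branch}.

Let $m_i=100^i$ and $l_n=m_{n+1}/2$. For $E\subseteq\NN$ put
\[Z(E)=\bigcup_{i\in E}[m_i/2,m_i),\qquad p(E,j)=2^{\,j-|Z(E)\cap[0,j)|}.\]
Let $P_n$ be the set of $t\in[0,2^{l_n})$ whose binary digits vanish at all positions in $Z(E_n)$. Its cardinality $p_n=p(E_n,l_n)$ lies between $2^{0.98\,l_n}$ and $2^{l_n}$.

Let $x_n$ be the $p_n$-th term of $A_*$. By \eqref{eq:growth} there is $n_0$, independent of $\tau$, such that $2^{l_n}\le x_n\le2^{2l_n}$ for $n\ge n_0$. The sets $Q_n=x_n+P_n\subseteq[x_n,2x_n)$, $n\ge n_0$, are then disjoint and in increasing order. Define
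\[A_\tau=\bigcup_{n\ge n_0}Q_n,\qquad A'_\tau=A_\tau\cup A_*.\]
Both maps are continuous, since $Q_n$ depends only on whether $\sigma_n\in\tau$. Both sequences have polynomial growth, since $2x_n\le p_{n-1}^{300}$.

We record three properties. The first is immediate, and the other two follow from $\sum_{i<n}p_i=o(p_n)$, the choice of $x_n$, and \eqref{eq:growth}.
\begin{itemize}
\item[(a)] For $j\le l_n$, the intervals $x_n+[k2^j,(k+1)2^j)$ that meet $Q_n$ divide it into runs of exactly $p(E_n,j)$ terms.
\item[(b)] $|A_\tau\cap[0,x]|\le2|A_*\cap[0,x]|$ for all large $x$.
\item[(c)] $|A'_\tau\cap[0,2x_n)|=O(p_n)$.
\end{itemize}

\smallskip
\emph{The well-founded case.} The closure of $\{E_n:n\in\NN\}$ in $\{0,1\}^\NN$ is compact and consists of finite sets. Let $B\subseteq A_\tau$ have $d^*(B)=0$, and let $\veps>0$. For finite $E$ we have $p(E,j)\ge2^{j-|Z(E)|}$, so there is $j$ with
\[\psi_B(2^j)\le\veps\,p(E,j).\]
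For fixed $j$ this is an open condition on $E$. By compactness there is $J$ such that each $E_n$ satisfies it for some $j\le J$. By (a), all but finitely many terms of $A_\tau$ are divided into runs of at most $2^J$ terms, in each of which $B$ has proportion at most $\veps$. Thus $\ud_{A_\tau}(B)=0$, and $\cE(A_\tau)=\{0\}$ by Theorem~\ref{thm:criterion}.

For a zero entropy system, it follows from this and (b) that
\[H(\xi^{A_\tau\cap[0,x]})=o(|A_*\cap[0,x]|).\]
Using (b) again, we get $\frac13h^{A_*}(T)\le h^{A'_\tau}(T)\le h^{A_*}(T)$. Hence $\cE(A'_\tau)=\{0,+\infty\}$ by Theorem~\ref{thm:gap}.

\smallskip
\emph{The ill-founded case.} Let $E$ be an infinite set satisfying \eqref{eq:branch}, and put $\vphi(\ell)=p(E,\lceil\log_2\ell\rceil)$. This is a gauge, because $Z(E)$ and its complement are both infinite. By Theorem~\ref{thm:flex}, it suffices to show that $K_\vphi$ is positive and finite on both sequences.

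Let $n\in E$ with $n\ge n_0$. Then $Z(E)\cap[0,l_n)=Z(E_n)$. By (a), an interval $I$ of length at most $2^{l_n}$ contains at most $2\vphi(|I|)$ points of $Q_n$. The same bound holds for longer intervals, since $p_n=\vphi(2^{l_n})$. Thus $\cH^\vphi_\ell(Q_n)\ge p_n/2$ for all $\ell$. By (c), both $K_\vphi(A_\tau)$ and $K_\vphi(A'_\tau)$ are positive.

Now let $i\in E$ and $j=m_i$. We claim that $p(E_n,j)\ge p(E,j)=\vphi(2^j)$ for every $n$. If $i\in E_n$, equality holds by \eqref{eq:branch}. Otherwise
\[|Z(E_n)\cap[0,j)|\le m_{i-1}<j/2\le|Z(E)\cap[0,j)|.\]
So covering the runs in (a) by intervals of length $2^j$ costs at most $1$ per term. As $i$ can be arbitrarily large, $K_\vphi(A_\tau)\le1$.

For the same $j$ we have $\vphi(2^j)\le2^{j/2}$. The set $D_n$ is covered by $|D(3n-j,n)|\sim(2/3)^j|D_n|$ intervals of length $2^j$. By \eqref{eq:sandwich}, these intervals cover the initial segments of $A_*$ at an asymptotic cost per term of at most $(27/4)^2(2\sqrt2/3)^j$. This tends to zero as $i\to\infty$, so $K_\vphi(A_*)=0$. By subadditivity, $K_\vphi(A'_\tau)\le1$.
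\end{proof}

\section{The case of rank one systems}\label{sec:rank1}

A passage through a tower of height $h$ reveals only the position of entry, which is about $\log h$ units of information. The next proposition shows that, with random spacers, all of this information can be read along a prescribed set.

\begin{prop}\label{prop:spacers}
Let $B$ be a sequence with $\lambda(B)<+\infty$, and let $\veps>0$. There is a rank one system with the following property. For each integer $q\ge2$ with $\lambda(B)\log q<1$, there is a partition $\xi$ into $q$ sets such that
\[H(\xi^F)\ge|F|(\log q-\veps)\quad\text{for all finite }F\subset B.\]
\end{prop}

\begin{proof}
Call such $q$ \emph{admissible}. Put $\veps_n=2^{-n}\veps$ and $\gamma_n=\prod_{1\le i<n}(1+\veps_i)\le e^\veps$. At stage $n$ we will have a tower of height $h_n$, an integer $s_n\ge1$, and for each admissible $q\le n$ a colouring $W_n:[0,h_n)\to\{1,\dots,q\}$ of the levels. We suppress $q$ from the notation. For a colour $a$, define
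\[\omega_n(x,a)=\begin{cases}1_{\{W_n(x)=a\}}&(0\le x<h_n),\\1/q&(\text{otherwise}).\end{cases}\]
The inductive hypothesis is that, for every finite set $F$ contained in a translate of $B$ and all colours $(a_t)_{t\in F}$,
\begin{equation}\label{eq:ind}
\frac1{s_n}\sum_{u=0}^{s_n-1}\prod_{t\in F}\omega_n(t-u,a_t)\le(\gamma_n/q)^{|F|}.
\end{equation}
We start with $h_1=s_1=1$, where there is nothing to check.

\smallskip
\emph{The random step.} Let $p=h_n+s_n$. We take $\ell$ large along a sequence on which $M:=\psi_B(\ell)=(\lambda(B)+o(1))\log\ell$, and set
\[m=\lfloor\ell/(2p)\rfloor,\qquad h_{n+1}=mp,\qquad s_{n+1}=\lfloor2^{-n}h_{n+1}\rfloor.\]
Divide $[0,h_{n+1})$ into the $m$ \emph{slots} $[ip,(i+1)p)$. Cut $S_n$ into $m$ columns, and place the $i$-th at the positions $[ip+u_i,ip+u_i+h_n)$, where the $u_i$ are independent and uniform in $[0,s_n)$. All other positions are spacers. For admissible $q\le n$, the columns keep their colours and the spacers receive independent uniform colours. If $q=n+1$ is admissible, all positions receive independent uniform colours.

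Fix an admissible $q\le n+1$, and let $F$ and $(a_t)$ be as in \eqref{eq:ind}. Put
\[Z_u=\prod_{t\in F}\omega_{n+1}(t-u,a_t)\in[0,1],\qquad Z=\sum_{u=0}^{s_{n+1}-1}Z_u.\]
The slots are independent. For $q\le n$, the expected contribution of one slot to $Z_u$ is the left side of \eqref{eq:ind} for a translate of the part of $F-u$ in that slot. Hence $\EE Z_u\le(\gamma_n/q)^{|F|}$. For $q=n+1$ this bound is clear. Thus
\[\EE Z\le z:=s_{n+1}(\gamma_n/q)^{|F|}.\]

Since $h_{n+1}+s_{n+1}\le\ell$, a point of $F$ outside $[0,\ell)$ contributes the factor $1/q$ to every $Z_u$. To obtain \eqref{eq:ind} at stage $n+1$, it therefore suffices to have $Z\le(1+\veps_n)z$ whenever $\emptyset\ne F\subseteq[0,\ell)$. Such sets have $|F|\le M$, so there are at most $(q\ell)^M=e^{O(\log^2\ell)}$ choices of $F$ and $(a_t)$.

\smallskip
\emph{Concentration.} We use the method of \cite{Hoe,Ja} for partly dependent variables. The variable $Z_u$ depends only on the slots meeting $F-u$. For each $u$, there are fewer than $\Delta:=2pM^2$ values $u'$ such that $F-u$ and $F-u'$ meet a common slot. So $[0,s_{n+1})$ splits into $\Delta$ classes, within each of which the $Z_u$ are independent. H\"older's inequality over the classes, together with $(1+\veps_n)^{Z_u}\le1+\veps_nZ_u$, gives
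\[\EE(1+\veps_n)^{Z/\Delta}\le\prod_u(1+\veps_n\EE Z_u)^{1/\Delta}\le e^{\veps_nz/\Delta}.\]
By Markov's inequality,
\[\PP(Z>(1+\veps_n)z)\le e^{-\delta_nz/\Delta},\qquad\delta_n=(1+\veps_n)\log(1+\veps_n)-\veps_n>0.\]
As $\ell\to\infty$ with $n$ fixed,
\[z/\Delta\ge s_{n+1}q^{-M}/\Delta=\ell^{\,1-\lambda(B)\log q+o(1)},\]
and $1-\lambda(B)\log q>0$. For large $\ell$, a union bound over $q$, $F$ and $(a_t)$ shows that some outcome satisfies \eqref{eq:ind} at stage $n+1$.

\smallskip
\emph{The limit.} Since $\prod_n(1+s_n/h_n)<\infty$, the towers define a rank one system on a probability space. For each admissible $q$ the colourings are consistent and define a partition $\xi$. Let $F\subset B$ be finite. The atom of $\xi^F$ with colours $(a_t)$ has measure
\[\lim_{n\to\infty}\frac1{h_n}\sum_{x=0}^{h_n-1}\prod_{t\in F}\omega_n(x+t,a_t).\]
Cover $[0,h_n)$ by $\lceil h_n/s_n\rceil$ intervals of length $s_n$, and apply \eqref{eq:ind} on each. As $s_n/h_n\to0$, the measure is at most $(e^\veps/q)^{|F|}$. This gives the entropy bound.
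\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank1}]
Let $T$ be of rank one, and put $\ell_n=\lfloor h_n/\log h_n\rfloor$. The lowest $h_n-\ell_n$ levels of $S_n$ are atoms of $\xi_n^{[0,\ell_n)}$, and their union has measure $1-o(1)$. Using \eqref{eq:names} on the complement, we get for fixed $r$ and $n\to\infty$
\[H(\xi_r^{[0,\ell_n)})\le\log2+\log h_n+o(1)\log(4h_n^2)=(1+o(1))\log\ell_n.\]
If $h^A(T,\xi_r)>0$, Proposition~\ref{prop:extract} gives $B\subseteq A$ with $\ud_A(B)=h^A(T,\xi_r)/H(\xi_r)$ and $\lambda(B)\le1/H(\xi_r)$. Thus $h^A(T,\xi_r)\le\ud_A(B)/\lambda(B)$, which proves one inequality.

Conversely, let $B\subseteq A$ have $\ud_A(B)>0$ and $\lambda(B)<+\infty$. If $\lambda(B)=0$, every $q$ is admissible in Proposition~\ref{prop:spacers}. The resulting system has $h^A(T)\ge\ud_A(B)(\log q-\veps)$ for all $q$, so $h^A(T)=+\infty$.

If $\lambda(B)>0$, choose $q$ with $\lambda(B)\log q>1$ and $0<\theta<1/(\lambda(B)\log q)$. Keep the $i$-th element of $B$ exactly when $\lfloor\theta i\rfloor>\lfloor\theta(i-1)\rfloor$. The resulting set $B'$ has $\ud_A(B')=\theta\,\ud_A(B)$ and $\lambda(B')\le\theta\lambda(B)$. Proposition~\ref{prop:spacers} applied to $B'$ gives a rank one system with
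\[h^A(T)\ge\theta\,\ud_A(B)(\log q-\veps).\]
The right side can be made arbitrarily close to $\ud_A(B)/\lambda(B)$.
\end{proof}

\begin{ex}\label{ex:rank1}
(a) Suppose that $B_0\subseteq A$ dilates and $\ud_A(B_0)>0$. Form $B$ by alternately keeping and deleting runs of $B_0$. Keep terms until the proportion kept in some $A_N$ exceeds $\ud_A(B_0)/2$. If $k$ terms have been kept so far, choose $\ell>e^{k^2}$ and delete terms until all later gaps of $B_0$ exceed $\ell$. Then $\psi_B(\ell)\le k+1$. Repeating this gives $\ud_A(B)>0$ and $\lambda(B)=0$, which recovers the blow-up results of \cite{Ta}.

(b) The Cantor integers split into runs of $2^k$ terms, each in an interval of length $3^k$. Hence $\psi_B(3^k)\ge2^k\,\ud_A(B)$, and $\lambda(B)=+\infty$ whenever $\ud_A(B)>0$. Every rank one system has $h^A(T)=0$.

(c) Let $A$ be the set of finite sums of distinct numbers $g_i=2^{2^i}$, $i\ge0$. For $k\ge2$ it splits into runs of $2^k$ terms, each in an interval of length $2g_{k-1}$, and different runs are at least $g_k/2$ apart. Thus $\psi_A(g_k/2)=2^k$ and $\lambda(A)\le1/\log2$. For $2g_{k-1}\le\ell<2g_k$ and $B\subseteq A$, we have $\psi_B(\ell)\ge2^k\,\ud_A(B)$ and $\log\ell\le(2^k+1)\log2$. So $\lambda(B)\ge\ud_A(B)/\log2$, and the supremum in Theorem~\ref{thm:rank1} equals $\log2$. Since $d^*(A)=0$, other zero entropy systems have $h^A(T)=+\infty$.
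\end{ex}

\begin{rem}
Two points are not settled here. The gauge condition in Theorem~\ref{thm:flex} is only shown to be sufficient, and we have no exact combinatorial description of the boundary between $\{0,+\infty\}$ and $[0,+\infty]$. By Theorem~\ref{thm:borel}, such a description cannot be Borel. Also, the proof of Corollary~\ref{cor:tri} uses non-ergodic systems. We do not know whether $\cE(A)=[0,+\infty]$ always implies that every value is attained by an ergodic system.
\end{rem}

\end{document}
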